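# A short proof of the limit absorption principle for periodic lattice operators with Weyl points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros, Franco Córdova and Schulz-Baldes proved a limit absorption principle, Hölder continuous at all energies, for matrix-valued periodic operators on $\mathbb Z^3$ with Morse bands and Weyl points. We give a short, elementary proof. One integration-by-parts identity, applied twice on the whole Brillouin torus, treats regular points, critical points and Weyl points together. The argument also proves their theorem in higher dimensions. It lowers the required weight exponent from $\alpha>5/4$ to $\alpha>1$ and gives the optimal Hölder exponents.

## 1. Introduction

### Setting

Let $d\ge3$. Let $H$ be a translation invariant selfadjoint operator on $\ell^2(\mathbb Z^d,\mathbb C^L)$ whose symbol $\mathcal E$ is a smooth Hermitian $L\times L$ matrix function on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Then $\langle n|e^{-itH}|m\rangle=K_t(n-m)$, where

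$$
K_t(n)=(2\pi)^{-d}\int_{\mathbb T^d}e^{in\cdot k}\,e^{-it\mathcal E(k)}\,dk .
$$

Let $\langle X\rangle$ denote multiplication by $\langle n\rangle=(1+|n|^2)^{1/2}$, and put

$$
\mathcal R_\alpha(z)=\langle X\rangle^{-\alpha}(H-z)^{-1}\langle X\rangle^{-\alpha}.
$$

The *bands* are the ordered eigenvalues $\lambda_1(k)\le\dots\le\lambda_L(k)$ of $\mathcal E(k)$. The hypotheses of [BFS] are as follows.

- **(H1)** $\mathcal E(k)$ has a multiple eigenvalue at only finitely many points $k$, called Weyl points. If $d>3$, there are none.
- **(H2)** All multiplicities are at most two.
- **(H3)** On the set where a band is a simple eigenvalue, its critical points are nondegenerate. (See the remark at the end of Section 3.)
- **(H4)** Near a Weyl point $k^W$, two touching bands have the form $e\pm|h|$. Here $e$ is smooth and real, $h$ is smooth and $\mathbb R^3$-valued, $h(k^W)=0$ and $\det Dh(k^W)\neq0$. The tilt $\tau=|\nabla(e\circ h^{-1})(0)|$ satisfies $\tau<1$.

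### Known results

The main theorem of [BFS] and its higher-dimensional version (Theorems 5 and 6 there) read as follows.

> Let $\mathcal E$ be real analytic and satisfy (H1)–(H4), and let $\alpha>\frac{d+2}4$. Then the limits $\mathcal R_\alpha(E\pm i0)$ exist in operator norm for all $E\in\mathbb R$. They are norm Hölder continuous in $E$ with every exponent
> $$0<\beta<\min\Big\{2\alpha-\tfrac{d+2}2,\ \tfrac{d-2}2,\ \alpha-1,\ 1\Big\}.$$

Their proof, the only one I know in this generality, has four parts:

1. Regular points are treated by the coarea formula, trace estimates and the Plemelj–Privalov theorem.
2. Critical points are treated by a parametric Morse lemma and stationary phase expansions.
3. Weyl points require a normal form for the cone, three time regimes, and stationary phase on the sphere.
4. The pieces are glued by partitions of unity and local Bloch frames.

More is known in scalar cases. For the discrete Laplacian, Korotyaev and Møller [KM] obtained Hölder continuity across thresholds using Bessel functions. Tadano and Taira [TT, Theorem 1.8] obtained it for all $\alpha>1$. Taira [T, Proposition 2.1] proved uniform resolvent bounds near a nondegenerate critical point of any scalar symbol. For threshold expansions and weighted time decay of $-\Delta+V$ on $\mathbb Z^3$, see [CHY] and its references. These results do not cover band crossings. Periodic Schrödinger operators with exponential weights were treated by Gérard [G].

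### What is new

**Theorem 1.** *Let $\mathcal E$ be smooth and satisfy (H1)–(H4), where $\tau<1$ may be relaxed to $\tau\ne1$. Let $\alpha>1$. Then $\mathcal R_\alpha$ extends norm continuously from each half-plane $\pm\operatorname{Im}z>0$ to its closure. On each closed half-plane,*

$$
\|\mathcal R_\alpha(z)-\mathcal R_\alpha(z')\|\le C_{\alpha,\beta}\,|z-z'|^\beta
$$

*for every $\beta\in(0,1)$ such that*

$$
\beta\le\min\{\alpha,\tfrac d2\}-1,\qquad\text{with strict inequality if }\alpha=\tfrac d2. \tag{1}
$$

This contains both theorems of [BFS] quoted above, since $\frac{d+2}4>1$ and their exponents $\beta$ satisfy (1) strictly. It also allows overtilted (type II) Weyl points. Section 3 shows that the conditions $\alpha>1$ and (1) are necessary.

The main contribution is the proof, which is all in Section 2. It uses only calculus and the Riesz formula for an eigenprojection of a matrix.

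The idea is to estimate the weighted propagator *before* integrating over time. The Green function $i\int_0^\infty e^{izt}K_t(n)\,dt$, which is estimated in [BFS], involves all velocities $n/t$, including those on the light cone of a Weyl point. For the weighted propagator, only small velocities need any analysis, because unitarity and the weights handle the rest. At small velocities the phase is not stationary near a Weyl point. The pointwise Green function bounds of [BFS] are therefore not needed, and we do not reprove them.

Two ingredients are standard. Deducing resolvent bounds from time decay goes back at least to Kato [K], and is used on the lattice in [KM, TT]. The regularized integration by parts in Step 2 is a familiar way to prove stationary phase bounds for smooth phases; see [BCD, Section 8.1]. Here we apply it directly to the singular bands and eigenprojections.

## 2. Proof of Theorem 1

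The letters $c$ and $C$ denote positive constants independent of $k$, $n$ and $t$. They may change from line to line.

### Step 1. Bounds on one band

Fix a band $\lambda=\lambda_j$. Let $W$ be the finite set where it is a multiple eigenvalue, and let $\Omega=\mathbb T^d\setminus W$. For $k\in\Omega$, let $P(k)$ be its eigenprojection. Put

$$
r(k)=\min\{1,\operatorname{dist}(k,W)\},
$$

with $r\equiv1$ if $W$ is empty.

Near a point of $W$ we have $\lambda=e\pm|h|$. In the coordinate $x=h(k)$, its gradient is $\nabla(e\circ h^{-1})(x)\pm x/|x|$. This has length at least $|1-\tau|/2$ for small $x\ne0$. Hence

$$
|\nabla\lambda|\ge c\quad\text{in a punctured neighbourhood of }W. \tag{2}
$$

Next we show that for every multi-index $\gamma$,

$$
|\partial^\gamma P|+|\partial^\gamma\nabla\lambda|\le C_\gamma\, r^{-|\gamma|}\quad\text{on }\Omega. \tag{3}
$$

The distance from $\lambda$ to the other eigenvalues is at least $2cr$. Indeed, it equals $2|h|$ near $W$, and elsewhere it is bounded below by compactness. Given $k_0\in\Omega$, let $\Gamma$ be the circle of radius $cr(k_0)$ about $\lambda(k_0)$. For $k$ near $k_0$,

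$$
P(k)=\frac1{2\pi i}\oint_\Gamma(\zeta-\mathcal E(k))^{-1}\,d\zeta .
$$

Apply $\partial^\gamma$ at $k=k_0$. Each resulting term is a product of bounded derivatives of $\mathcal E$ and at most $|\gamma|+1$ resolvents, each of norm $O(1/r)$. Since $\Gamma$ has length $O(r)$, this proves (3) for $P$. The bound for $\nabla\lambda$ follows from the first-order perturbation formula $\nabla\lambda=\operatorname{tr}(P\,\nabla\mathcal E)$.

### Step 2. Decay at small velocities

**Lemma.** *There is $\delta\in(0,1]$ such that $|K_t(n)|\le Ct^{-d/2}$ whenever $t\ge1$ and $|n|\le\delta t$.*

*Proof.* Outside a finite set, $e^{-it\mathcal E}$ is the sum of $e^{-it\lambda}P$ over the bands. It therefore suffices to bound

$$
I=\int_\Omega\psi P\,dk,\qquad \psi(k)=e^{i(n\cdot k-t\lambda(k))},
$$

for one band. Let $t\ge1$ and $|n|\le t$, and put

$$
w=\nabla\lambda-\frac nt,\qquad \sigma=\big(t^{-1}+|w|^2\big)^{1/2},\qquad N=d-1 .
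$$

Since $\nabla\psi=-itw\psi$, we have $\psi=(t\sigma^2)^{-1}(\psi+iw\cdot\nabla\psi)$. Integration by parts gives

$$
\int_\Omega\psi f\,dk=\int_\Omega\psi\,Tf\,dk,\qquad
Tf=\frac f{t\sigma^2}-i\operatorname{div}\frac{wf}{t\sigma^2}, \tag{4}
$$

provided that $f$ and $Tf$ are integrable and no boundary term arises at $W$. We will apply (4) entrywise $N$ times, which is twice when $d=3$.

*The size of $T^\nu P$.* We check that each derivative costs at most a factor $(r\sigma)^{-1}$. For a positive function $\mu$, write $f\in S(\mu)$ if

$$
|\partial^\gamma f|\le C_\gamma\,\mu\,(r\sigma)^{-|\gamma|}\quad\text{on }\Omega\text{ for all }\gamma,
$$

uniformly in $t$ and $n$. Leibniz's rule gives $S(\mu)S(\mu')\subset S(\mu\mu')$, and a derivative maps $S(\mu)$ into $S(\mu/(r\sigma))$.

Since $|w|\le\sigma\le C$, the bounds (3) give $P\in S(1)$ and $w\in S(\sigma)$. Hence $\sigma^2=t^{-1}+w\cdot w\in S(\sigma^2)$, and the quotient rule gives $\sigma^{-2}\in S(\sigma^{-2})$. As $r\le1$, it follows that $T$ maps $S(\mu)$ into $S(\mu/(rt\sigma^2))$. By induction,

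$$
|T^\nu P|\le C_\nu\,r^{-\nu}\,(1+t|w|^2)^{-\nu},\qquad \nu=0,1,2,\dots \tag{5}
$$

*There are no boundary terms.* By (5), $T^\nu P$ is integrable for $\nu\le N$, because $N<d$. Take $f=T^\nu P$ with $\nu\le N-1$, and remove balls of radius $\rho$ around the points of $W$. The boundary term in (4) is $O(\rho^{d-1-\nu})=O(\rho)$, so it vanishes as $\rho\to0$. Thus (4) applies $N$ times, and

$$
|I|\le C\int_\Omega\frac{dk}{r^{N}\,\big(1+t\,|\nabla\lambda-n/t|^2\big)^{N}}. \tag{6}
$$

*The integral in (6).* The critical points of $\lambda$ stay away from $W$ by (2) and are isolated by (H3), so there are finitely many. By the inverse function theorem, each lies in an open ball on which $\nabla\lambda$ is injective, $|\det\nabla^2\lambda|\ge c$ and $r\ge c$. Using $w$ as the integration variable, each such ball contributes at most

$$
C\int_{\mathbb R^d}(1+t|w|^2)^{-N}\,dw=C't^{-d/2}.
$$

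The integral is finite because $2N>d$.

On the rest of $\Omega$, (2) and compactness give $|\nabla\lambda|\ge2\delta$ for some $\delta\in(0,1]$. If $|n|\le\delta t$, then $|w|\ge\delta$ there. This part therefore contributes at most

$$
Ct^{-N}\int_\Omega r^{-N}\,dk\le C't^{-d/2}.
$$

Taking the smallest $\delta$ over the $L$ bands proves the lemma. ∎

### Step 3. Decay of the weighted propagator

For $a=0,1,2,\dots$, let $Q_a$ be the projection onto the sites with $2^a\le\langle n\rangle<2^{a+1}$. There are $O(2^{ad})$ such sites. We claim that for $t\ge1$ and $p=a+b$,

$$
\|Q_ae^{-itH}Q_b\|\le C\min\big\{1,(2^p/t)^{d/2}\big\}. \tag{7}
$$

The left side is at most $1$ by unitarity, which proves (7) when $2^{p+2}>\delta t$. Otherwise, all entries of this block have $|n-m|\le2^{p+2}\le\delta t$. By the lemma, the block consists of $O(2^{pd})$ entries of size $O(t^{-d/2})$. Its Hilbert–Schmidt norm is then $O((2^p/t)^{d/2})$, which proves (7).

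Put $A(t)=\langle X\rangle^{-\alpha}e^{-itH}\langle X\rangle^{-\alpha}$, and expand

$$
\langle u,A(t)v\rangle=\sum_{p\ge0}\ \sum_{a+b=p}\langle Q_au,A(t)Q_bv\rangle .
$$

For each $p$, Cauchy–Schwarz gives $\sum_{a+b=p}\|Q_au\|\,\|Q_bv\|\le\|u\|\,\|v\|$. So (7) yields, for $t\ge1$,

$$
\|A(t)\|\le Ct^{-d/2}\sum_{2^p\le t}2^{(d/2-\alpha)p}+C\sum_{2^p>t}2^{-\alpha p}.
$$

The right side is $O(t^{-\min\{\alpha,d/2\}})$ if $\alpha\ne d/2$, and $O(t^{-d/2}\log 2t)$ if $\alpha=d/2$. Also $\|A(t)\|\le1$ for all $t$. Hence, for every $\beta\in(0,1)$ satisfying (1),

$$
\|A(t)\|\le C(1+t)^{-1-\beta},\qquad t\ge0. \tag{8}
$$

Such $\beta$ exist because $\alpha>1$ and $d\ge3$.

### Step 4. The resolvent

For $\operatorname{Im}z>0$,

$$
\mathcal R_\alpha(z)=i\int_0^\infty e^{izt}A(t)\,dt .
$$

By (8), this integral converges in norm for all $\operatorname{Im}z\ge0$, and we use it to define the extension. On the closed upper half-plane, $|e^{izt}-e^{iz't}|\le\min\{2,t|z-z'|\}$. The substitution $s=t|z-z'|$ gives

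$$
\|\mathcal R_\alpha(z)-\mathcal R_\alpha(z')\|
\le C\int_0^\infty\frac{\min\{2,t|z-z'|\}}{t^{1+\beta}}\,dt
=C|z-z'|^\beta\int_0^\infty\frac{\min\{2,s\}}{s^{1+\beta}}\,ds .
$$

The last integral is finite because $0<\beta<1$. In particular, $\mathcal R_\alpha(E+i\varepsilon)$ converges in norm as $\varepsilon\downarrow0$, uniformly in $E\in\mathbb R$, and the limit is $\beta$-Hölder in $E$. The lower half-plane follows from $\mathcal R_\alpha(\bar z)=\mathcal R_\alpha(z)^*$. This proves Theorem 1. ∎

## 3. Sharpness

This section is not needed for the proof above. It shows that the exponents are optimal for every operator in the class.

**Proposition 2.** *Let $H$ be as in Theorem 1, and let $E_0=\min\operatorname{spec}H$.*

1. *If $\alpha>1$ and $E\mapsto\mathcal R_\alpha(E+i0)$ is $\beta$-Hölder near $E_0$, then (1) holds.*
2. *If $0\le\alpha\le1$, then $\mathcal R_\alpha(E_0+i\varepsilon)$ has no norm limit as $\varepsilon\downarrow0$.*

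*Proof.* We may assume $E_0=0$. Choose $k_0$ and a unit vector $v$ with $\mathcal E(k_0)v=0$. The smooth function $\langle v,\mathcal E(k)v\rangle$ is nonnegative and vanishes at $k_0$, so it is at most $M|k-k_0|^2$ for some $M>0$.

For small $\varepsilon>0$, let $J=[0,2M\varepsilon]$ and $B=\{k:|k-k_0|\le\sqrt\varepsilon\}$. By Markov's inequality, $|\mathbf 1_J(\mathcal E(k))v|^2\ge\frac12$ on $B$.

Define $u_n=\langle n\rangle^{-2\alpha}e^{ik_0\cdot n}v$ for $|n|\le\varepsilon^{-1/2}$, and $u_n=0$ otherwise. Put

$$
\Sigma=\|\langle X\rangle^\alpha u\|^2=\sum_{|n|\le\varepsilon^{-1/2}}\langle n\rangle^{-2\alpha}.
$$

The Fourier transform of $u$ is $g(k)v$, where

$$
g(k)=(2\pi)^{-d/2}\sum_{|n|\le\varepsilon^{-1/2}}\langle n\rangle^{-2\alpha}\cos\big(n\cdot(k-k_0)\big).
$$

On $B$ we have $g\ge c\Sigma$. Hence $\|\mathbf 1_J(H)u\|^2\ge c\,\varepsilon^{d/2}\Sigma^2$.

The functions $(x+\varepsilon)^{-1}-(x+2\varepsilon)^{-1}$ and $\operatorname{Im}(x-i\varepsilon)^{-1}$ are positive for $x\ge0$, and both are at least $c/\varepsilon$ on $J$. Testing on the vector $\langle X\rangle^\alpha u$ gives

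$$
\|\mathcal R_\alpha(-\varepsilon)-\mathcal R_\alpha(-2\varepsilon)\|\ge c\,\varepsilon^{d/2-1}\Sigma,
\qquad
\|\operatorname{Im}\mathcal R_\alpha(i\varepsilon)\|\ge c\,\varepsilon^{d/2-1}\Sigma. \tag{9}
$$

The quantity $\varepsilon^{d/2-1}\Sigma$ is comparable to $\varepsilon^{\min\{\alpha,d/2\}-1}$, with an extra factor $\log(1/\varepsilon)$ if $\alpha=d/2$. The first bound in (9) therefore proves part 1.

By Theorem 1, each matrix element of $\operatorname{Im}(H-z)^{-1}$ extends continuously to $\operatorname{Im}z\ge0$. It vanishes for $z<0$, and hence at $z=0$. So a norm limit of $\operatorname{Im}\mathcal R_\alpha(i\varepsilon)$ would have to be zero. For $\alpha\le1$, this contradicts the second bound in (9). ∎

**Remark on (H3).** In [BFS] this hypothesis is worded "away from Weyl points, all energy bands are Morse functions". It has to be read band by band, as we have done. That is, a band that takes no part in the crossing at $k^W$ must also be Morse at $k^W$. The reduction in [BFS, Section 5] needs this as well, and without it the theorem is false.

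To see this, take an admissible symbol in $d=3$ with a Weyl point $k^W$, choose $E_1>\|H\|$, and add the decoupled band

$$
E_1+\Big(\sum_{l=1}^3\big(1-\cos(k_l-k_l^W)\big)\Big)^2 .
$$

Its only degenerate critical point is $k^W$. The band lies within $\varepsilon$ of $E_1$ on a set of volume at least $c\,\varepsilon^{3/4}$. The imaginary part of its diagonal Green function at $E_1+i\varepsilon$ is therefore at least $c\,\varepsilon^{-1/4}$, which diverges.
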